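\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Double Limits of Algebraic Correspondences]{Double Limits of\\ Algebraic Correspondences}
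\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of Thurston's double limit theorem for the algebraic correspondences that simultaneously uniformize two non-homeomorphic genus zero orbifolds. These correspondences converge along almost every pair of Teichm\"uller rays, and the limit has two degenerate ends. For an infinite family of pairs of orbifolds, the entire quasi-Fuchsian locus is relatively compact, so that no hypothesis on the laminations is needed. We decide whether the locus is relatively compact for all pairs outside one explicit family.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An algebraic correspondence is a multi-valued map whose graph is an algebraic curve. Rational maps and generating sets of Kleinian groups are both examples, and Fatou proposed correspondences as a common setting for the two theories. Correspondences that display both kinds of behavior were first found by Bullett and Penrose \cite{BP94}. The survey \cite{LM25} describes the present state of the subject.

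\subsection*{Simultaneous uniformization, and its limits}
Let $\mathfrak F$ be the class of finite area hyperbolic orbifolds of genus zero with at least one puncture, at most one cone point of order two, and at most one cone point of higher order. For $\Sigma\in\mathfrak F$, let $n$ be the order of the last of these, with $n=1$ if there is none, and let
\[
p=2\big(\#\{\text{punctures}\}-1\big)+\#\{\text{cone points of order two}\}.
\]
Mj and Mukherjee \cite{MM24} showed that two orbifolds $\Sigma_1,\Sigma_2\in\mathfrak F$ with $n_1p_1=n_2p_2$ are uniformized simultaneously by an algebraic correspondence, even when they are not homeomorphic. Their construction attaches a correspondence $\fC(X,Y)$ to each point $(X,Y)$ of
\[
\cT=\Teich(\Sigma_1)\times\Teich(\Sigma_2).
\]
We call the set $\cQ$ of these correspondences the \emph{quasi-Fuchsian locus}. Each of them is given by a rational map $R$ and a M\"obius involution $\eta$, both defined on a finite union of spheres. A sequence \emph{converges} if, after M\"obius changes of coordinates, $R$ and $\eta$ converge uniformly. In particular, no degree is lost in the limit. A set is \emph{bounded} if every sequence in it has a convergent subsequence.

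For Kleinian groups, there are three classical boundedness theorems. Bers proved that quasi-Fuchsian groups stay bounded when one of the two surfaces is fixed \cite{Ber70}. Thurston's double limit theorem allows both surfaces to degenerate, provided that the limiting laminations bind \cite{Thu86b,Ota96}. Thurston's compactness theorem says that the whole deformation space of an acylindrical manifold is compact \cite{Thu86a}. The proofs of the last two use hyperbolic $3$-manifolds or group actions on trees, and a correspondence provides neither a quotient manifold nor a group of M\"obius maps.

A double limit theorem for the correspondences $\fC(X,Y)$ is asked for in \cite[Question~4.8]{MM24}, and related problems appear in \cite[Question~1.2]{LMM25} and \cite{LM25}. The closest earlier results keep one side fixed. Luo, Mj and Mukherjee proved boundedness for matings of punctured sphere groups with a fixed polynomial \cite{LMM25}. They also mated a fixed polynomial with simply degenerate groups, in the wider class of holomorphic correspondences \cite{LMM26}. For reflection groups and critically fixed anti-rational maps, an analog of the compactness theorem is proved in \cite{LLM22}.

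\subsection*{Statement of the main theorems}
Throughout, $\Sigma_1,\Sigma_2\in\mathfrak F$ are non-homeomorphic orbifolds with $n_1p_1=n_2p_2$. In Theorems~\ref{double_thm} and~\ref{compact_thm}, we assume that both Teichm\"uller spaces have positive dimension.

A simple closed curve on $\Sigma_j$ determines a cycle of $\fC(X,Y)$, apart from finitely many curves that correspond to cusps of the other orbifold. The logarithm of its multiplier plays the role of the complex length. At any point of $\cQ$, only finitely many curves have multiplier below a given bound (Lemma~\ref{mult_lem}).

\begin{theorem}[Double limit theorem]\label{double_thm}
Fix $(X_0,Y_0)\in\cT$. For almost every pair $(q_1,q_2)$ of unit area quadratic differentials on $X_0$ and $Y_0$, with Teichm\"uller rays $X_s,Y_t$ and vertical laminations $\lambda_1,\lambda_2$, the following hold.
\begin{enumerate}
\item As $s,t\to\infty$, at arbitrary relative speed, $\fC(X_s,Y_t)$ converges to an algebraic correspondence $\fC_\infty$. If $s_k,t_k\to\infty$ and $\tau_k\in\cT$ stays at bounded distance from $(X_{s_k},Y_{t_k})$, then $\fC(\tau_k)$ has a convergent subsequence.
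\item There are no accidental parabolics: the repelling cycles converge to distinct cycles of $\fC_\infty$, whose multipliers are not roots of unity.
\item For $j=1,2$, there is a sequence of simple closed curves on $\Sigma_j$ that converges projectively to $\lambda_j$, and whose multipliers in $\fC_\infty$ are bounded.
\end{enumerate}
\end{theorem}

Property (3) is the condition by which Thurston and Bonahon define a simply degenerate end with ending lamination $\lambda_j$ (cf.\ \cite{Bon86}). In this sense, $\fC_\infty$ is doubly degenerate.

For many pairs of orbifolds, subsequential limits exist with no exceptions at all. Set
\[
r=\gcd(p_1,p_2),\qquad g=\gcd(n_1,n_2).
\]

\begin{theorem}[Compactness theorem]\label{compact_thm}\leavevmode
\begin{enumerate}
\item If $g\ge3$ and $r\le2$, then $\cQ$ is bounded.
\item If $g=1$ or $r\ge3$, then $\cQ$ is not bounded.
\end{enumerate}
\end{theorem}

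Part (1) has no counterpart for quasi-Fuchsian groups. Although the correspondences are built from two surfaces glued along a Jordan curve, they behave like the groups of an acylindrical manifold. An example is a sphere with three punctures and a cone point of order $9$, paired with a sphere with four punctures and a cone point of order $6$. Any distinct $p_1,p_2\ge3$ with $\gcd(p_1,p_2)\le2$ occur in (1), so both Teichm\"uller spaces can have arbitrarily large dimension. The same method answers \cite[Question~4.6(1)]{MM24}.

\begin{cor}\label{hecke_cor}
The embedding of $\Teich(S_{0,n+1})$ in $\C^{n-1}$ given by mating with the Hecke orbifold \cite[Theorem~4.4]{MM24} has bounded image.
\end{cor}

Three things are not proved here. Outside the case $g\ge3$, $r\le2$, our double limit theorem covers almost every pair of laminations, not every binding pair. Boundedness of $\cQ$ is left open when $g=2$ and $r\le2$. Finally, we do not construct a Cannon--Thurston map for $\fC_\infty$.

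\subsection*{A sketch of the proofs}
The map $R$ is injective on a domain $\fD$, and $R\circ\eta$ is injective on the exterior of $\fD$. By a comparison of areas, the two maps cannot both have large degree on the same annulus. In the setting of Theorem~\ref{compact_thm}(1), their logarithmic derivatives have the same zeros. This rules out every degeneration but one, and the last is excluded by a winding number. Rescaling limits of correspondences were introduced in \cite{LMM25}, and the area inequality is a conformal relative of Gaboriau's inequality for systems of isometries \cite{Gab97}.

For Theorem~\ref{double_thm}, we show that the coefficients of $R$ and $\eta$ are quotients of bounded holomorphic functions on $\cT$ (Theorem~\ref{quotient_thm}). Reciprocals of multipliers are bounded holomorphic functions, so it suffices to prove that the coefficients are algebraic over the multipliers. This is modeled on a theorem of McMullen for rational maps \cite{McM87}. We bound the transcendence degree of the coefficients by Thurston's contraction argument \cite{DH93}, with Epstein's treatment of double poles \cite{Eps99}. We then find enough independent multipliers by means of a Bers inequality. Fatou's theorem on radial limits completes the proof. It was used in a similar spirit by Yoccoz for Siegel disks \cite{Yoc95}, and radial limits on Teichm\"uller space have been studied by Miyachi (see \cite[\S4]{Miy25}).

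\subsection*{Organization of the paper}
Section~\ref{mating_sec} recalls the construction of the correspondences and describes their ramification. Section~\ref{compact_sec} proves Theorem~\ref{compact_thm} and Corollary~\ref{hecke_cor}. Section~\ref{mult_sec}, which is independent of it, studies multipliers as functions on $\cT$. Section~\ref{double_sec} proves Theorem~\ref{double_thm} and lists some questions.

\section{Conformal matings and their correspondences}\label{mating_sec}

We write
\[
m=n_jp_j,\qquad d=m-1,\qquad m_0=m/r,\qquad N=(p_1+p_2)/r.
\]
Then $m_0=\operatorname{lcm}(n_1,n_2)$, $n_1=gp_2/r$ and $n_2=gp_1/r$. Since $n_1\ne n_2$, we have $m_0\ge3$ and $N\ge3$.

\subsection{Factor Bowen--Series maps}
Let $\Gamma$ uniformize $\Sigma\in\mathfrak F$. The disk is tiled by the $\Gamma$-translates of an ideal $m$-gon $\widetilde\Pi$, whose stabilizer is the group of rotations of order $n$ about $0$. On the closed half-plane beyond a side of $\widetilde\Pi$, the \emph{factor Bowen--Series map} is defined by
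\[
A(w^n)=\gamma(w)^n,
\]
where $\gamma\in\Gamma$ is any element that carries the tile adjacent along that side onto $\widetilde\Pi$. Thus $A$ is defined on $\overline\D\setminus\Int\cH$, where $\cH$ is the image of $\overline{\widetilde\Pi}$ under $w\mapsto w^n$.

On the circle, $A$ is conjugate to $\theta\mapsto d\theta$ on $\R/\Z$. In this coordinate, the vertices of $\cH$ are the points $k/p$. On $\partial\cH$, the map $A$ is an involution that exchanges the sides $[k/p,(k+1)/p]$ and $[-(k+1)/p,-k/p]$. We refer to \cite{MM25} and \cite[\S2.5]{MM24} for these facts.

\subsection{The correspondences}
We use the following form of the main construction of \cite{MM24}.

\begin{theorem}[{\cite[Propositions~3.2, 3.4 and \S3.2]{MM24}}]\label{source_thm}
For each $\tau\in\cT$, there are a Jordan curve $\Lambda=\phi(\R/\Z)$, Riemann maps $\fX_j:\D\to\Omega_j$ onto its two complementary components, and a continuous map
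\[
F:\overline{\cD}\to\hC,\qquad \cD=\hC\setminus\big(\fX_1(\cH_1)\cup\fX_2(\cH_2)\big),
\]
holomorphic on $\cD$, such that $\fX_j$ conjugates $A_j$ to $F$ and $F(\phi(\theta))=\phi(d\theta)$. The map $F$ is unique up to M\"obius conjugacy. The two polygons touch at the $r$ points $\phi(i/r)$, so that $\cD$ has $r$ simply connected components.

Moreover, there are a disjoint union $\fU$ of $r$ spheres, a holomorphic map $R:\fU\to\hC$, a holomorphic involution $\eta$ of $\fU$, and an open set $\fD\subset\fU$ consisting of one piecewise analytic Jordan domain in each sphere, such that $\eta(\fD)=\fU\setminus\overline\fD$, the map $R:\fD\to\cD$ is conformal, and
\[
F\circ R=R\circ\eta\quad\text{on }\overline\fD.
\]
\end{theorem}

The correspondence $\fC(\tau)$ sends $x\in\fU$ to the solutions $x'$ of $R(x')=R(\eta(x))$, with the trivial solution $x'=\eta(x)$ removed. (In \cite{MM24}, the spheres are then glued at finitely many points; this plays no role here.) We put
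\[
\check R=R\circ\eta,\qquad \psi_j(w)=\fX_j(w^{n_j}),\qquad v_j=\psi_j(0).
\]
The algebraic curve $Z=\{(R(x),\check R(x)):x\in\fU\}$ contains the graph of $F$.

Let $V$ be the set of \emph{vertices} $\phi(k/p_j)$, and call the points $\phi(i/r)$ \emph{shared} vertices. Let $\widetilde V=R^{-1}(V)\cap\partial\fD$. This set is $\eta$-invariant. It has $N$ points on each sphere, two of which lie over shared vertices. Each shared vertex $a$ has two preimages $a_+,a_-$ in $\widetilde V$, and every other vertex has one.

We will use the following consequence of Koebe's theorem. If $\Omega\subset\C$ is simply connected and $y\in\partial\Omega\cap\C$, then the hyperbolic distance satisfies
\begin{equation}\label{koebe_eqn}
d_\Omega(z,z')\ \ge\ \tfrac12\Big|\log\frac{z-y}{z'-y}\Big|.
\end{equation}

\begin{lem}\label{ram_lem}\leavevmode
\begin{enumerate}
\item On each sphere, $R$ has degree $m_0$, and $R^{-1}(v_j)$ consists of $p_j/r$ points outside $\overline\fD$, each of local degree $n_j$. The $N-2$ points of $\widetilde V$ over non-shared vertices are simple critical points. There are no other critical points.
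\item At a shared vertex $a$, the two germs $F_\pm=\check R\circ(R|_{\text{near }a_\pm})^{-1}$ have the same derivative. It equals $1$ if $F(a)=a$.
\item The set $R^{-1}(\Lambda)$ is $\eta$-invariant. Each branch of $F^{-1}$ on a component of $\cD$ is univalent, and its image is a proper subset of a component of $\cD$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Outside $\fD$, we have $R=F\circ R\circ\eta$. The point $v_j$ has one $F$-preimage beyond each side of $\fX_j(\cH_j)$, of local degree $n_j$. This gives the first assertion. Let $c$ be a non-shared vertex of $\fX_j(\cH_j)$. Points of this polygon near $c$ have two $F$-preimages near $F(c)$, one beyond each side ending there. Hence $R$ is critical at the point of $\widetilde V$ over $c$. Since
\[
2m_0-2=(m_0-p_1/r)+(m_0-p_2/r)+(N-2),
\]
these critical points are simple and there are no others.

(2) Let $w_0$ be a vertex of $\widetilde\Pi_1$ with $\psi_1(w_0)=a$. By analytic continuation, $F_\pm\circ\psi_1=\psi_1\circ\gamma_\pm$ on a small horodisk at $w_0$, for some $\gamma_\pm\in\Gamma_1$. After composing with rotations, we may assume that $\gamma_+(w_0)=\gamma_-(w_0)$, and that this point is $w_0$ if $F(a)=a$. An element of $\Gamma_1$ fixing a cusp is parabolic or trivial. So if $z=\psi_1(w)$ and $w\to w_0$ radially, then $d_{\Omega_1}(F_+(z),F_-(z))\to0$. If $F(a)=a$, then also $d_{\Omega_1}(F_+(z),z)\to0$. Both claims now follow from \eqref{koebe_eqn}.

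(3) The first claim holds because $\Lambda$ is completely invariant under $F$. By (1), $\cD$ contains no critical value of $R$. So each component of $R^{-1}(\cD)$ is mapped conformally onto a component of $\cD$, and it lies in $\fD$ or in $\eta(\fD)$. Those in $\eta(\fD)$ give the branches of $F^{-1}$. Their images miss $F^{-1}(v_1)$, which meets every component of $\cD$.
\end{proof}

\subsection{Coordinates}\label{coord_subsec}
Let $P=V\cup\{v_j:n_j\ge3\}$. This set contains the critical values of $R$. We normalize by placing three chosen points of $P$ at $0,1,\infty$, and likewise three chosen points of $\widetilde V$ on each sphere. We call the positions of the remaining points of $P$ and $R^{-1}(P)$ the \emph{coordinates} of $\fC(\tau)$.

On each sphere, $R$ is determined by its zeros, its poles and one preimage of $1$, while $\eta$ is determined by its action on $\widetilde V$. Hence the coefficients of $R$ and $\eta$ are rational functions of the coordinates. A sequence of correspondences converges if the points of $P$ and of $R^{-1}(P)$ converge to distinct points.

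Suppose that $\tau'$ is obtained from $\tau$ by Beltrami differentials on the two orbifolds. Transporting them to $\Omega_1$ and $\Omega_2$ gives an $F$-invariant Beltrami coefficient $\mu$, which we set equal to zero on $\Lambda$. Then $R^*\mu$ is $\eta$-invariant. If $h$ and $\tilde h$ are the normalized solutions of the Beltrami equations for $\mu$ and $R^*\mu$, then the data for $\tau'$ are
\begin{equation}\label{qc_eqn}
h\circ R\circ\tilde h^{-1},\qquad \tilde h\circ\eta\circ\tilde h^{-1},\qquad h\circ\phi.
\end{equation}
This is the argument of \cite[Proposition~4.3]{MM24}, applied on both sides of $\Lambda$: uniqueness of the mating identifies the curve $Z$ for $\tau'$ with $(h\times h)(Z)$, and $(R,\check R)$ is the normalization of $Z$. In particular, the coordinates and the points $\phi(\theta)$ depend holomorphically on $\tau\in\cT$.

\section{Bounded and unbounded quasi-Fuchsian loci}\label{compact_sec}

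\subsection{An area inequality}

\begin{lem}\label{area_lem}
Let $(R_k,\eta_k)$ be a sequence in $\cQ$, and restrict $R_k,\check R_k$ to one of the spheres. Suppose that, for some M\"obius coordinate $z$ on this sphere depending on $k$, and some M\"obius maps $M_k,\check M_k$, we have
\[
M_k\circ R_k\to z^{\delta},\qquad \check M_k\circ\check R_k\to z^{\check\delta}
\]
uniformly near $\{1\le|z|\le2\}$, where $\delta,\check\delta$ are nonzero integers. Then
\[
\frac1{|\delta|}+\frac1{|\check\delta|}\ge1.
\]
\end{lem}

\begin{proof}
Let $U=\{1<|z|<2\}$, and let $\sigma$ be the area form $|dz/z|^2$. On $U$, the map $M_k\circ R_k$ multiplies $\sigma$ by $\delta^2+o(1)$, and its image has area at most $(|\delta|+o(1))\sigma(U)$. As it is injective on $\fD_k$, we get
\[
\sigma(U\cap\fD_k)\le\big(1/|\delta|+o(1)\big)\sigma(U).
\]
The map $\check R_k$ is injective outside $\overline{\fD_k}$, so the same bound holds for $U\setminus\overline{\fD_k}$ with $\check\delta$ in place of $\delta$. Since $\partial\fD_k$ has zero area, adding the two bounds proves the lemma.
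\end{proof}

\begin{cor}\label{limit_cor}
Let $(R,\eta)$ be the limit of a convergent sequence in $\cQ$. Then $R$ and $\check R$ never both have local degree at least $3$ at the same point. The limit curve $Z$ meets the diagonal, and each line $\{z\}\times\hC$, in a finite set.
\end{cor}

\begin{proof}
For the first claim, apply Lemma~\ref{area_lem} on annuli that shrink to the point sufficiently slowly. One of the $n_j$ is at least $3$, so on each sphere $R$ has a point of local degree at least $3$. Hence $R\not\equiv\check R$ on each sphere. Finally, $R$ is non-constant on each sphere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hecke_cor}]
In the normalization of \cite[\S4.3]{MM24}, $\eta(z)=1/z$ and $R$ is a monic polynomial of degree $2n\ge4$ with $R(0)=0$. Its finite critical points are $1,c_1^{\pm1},\dots,c_{n-1}^{\pm1}$. It suffices to bound them.

Suppose that they are unbounded. Along a subsequence, we can choose $t_k\to\infty$ so that $c/t_k$ tends to $0$ or to $\infty$ for every critical point $c$, and so that the second alternative occurs. If $b$ critical points are of the first kind, then $n\le b\le2n-2$. After affine changes in the target, $R_k(t_kz)\to z^{b+1}$. Exactly $2n-1-b$ critical points satisfy $t_kc\to0$, and the others satisfy $t_kc\to\infty$. So in the same way $\check R_k(t_kz)\to z^{-(2n-b)}$. Since $b+1\ge3$ and $2n-b\ge2$, this contradicts Lemma~\ref{area_lem}.
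\end{proof}

\subsection{The compactness theorem}

\begin{proof}[Proof of Theorem~\ref{compact_thm}(1)]
Place $v_1$ at $0$ and $v_2$ at $\infty$. Restrict $R$ and $\check R$ to one of the spheres, and set
\[
\omega=dR/R,\qquad \check\omega=d\check R/\check R.
\]
Let $Q$ and $\check Q$ be the sets of poles of these forms. They are disjoint, since $Q$ lies outside $\overline\fD$ and $\check Q$ lies in $\fD$. Let $\alpha,\beta$ be the two points of $\widetilde V$ on this sphere that lie over shared vertices. We record four facts.

\smallskip
(a) Each form has residue $n_1$ at $p_1/r$ poles, and residue $-n_2$ at $p_2/r$ poles. Since $p_1/r$ and $p_2/r$ are coprime, the sum of the residues over a non-empty proper subset of the poles is a nonzero multiple of $g$.

(b) By Lemma~\ref{ram_lem}(1), the two forms have the same zeros. So the rational function $H=\check\omega/\omega$ has simple zeros at $Q$, simple poles at $\check Q$, and no other zeros or poles.

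(c) Since $r\le2$, the shared vertices are fixed by $F$. By Lemma~\ref{ram_lem}(2), $R=\check R$ and $H=1$ at both $\alpha$ and $\beta$.

(d) We can write $R=S^g$ and $\check R=\check S^g$ with $S,\check S$ rational. The curve $\Lambda$ winds once around $0$. If $r=1$, it is the image under $R$ of a path from $\alpha$ to $\beta$. If $r=2$, it is the image under $R$ of such a path, followed by the image under $\check R$ of a path from $\beta$ to $\alpha$. Accordingly,
\[
\frac{S(\beta)}{S(\alpha)}=e^{\pm2\pi i/g}\qquad\text{or}\qquad \frac{S(\beta)}{S(\alpha)}\cdot\frac{\check S(\alpha)}{\check S(\beta)}=e^{\pm2\pi i/g}.
\]

Now take a sequence in $\cQ$; we drop the index and pass to subsequences freely. We claim that, in suitable coordinates, $Q\cup\check Q$ converges to $2N$ distinct points.

Suppose not. Normalize three of the points. Then some points collide in the limit. By rescaling about such a cluster, we obtain coordinates and a partition
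\[
Q\cup\check Q=E_0\sqcup E_\infty,\qquad |E_0|,|E_\infty|\ge2,
\]
such that $E_0$ tends to $0$ and $E_\infty$ tends to $\infty$. On $\C^*$, we have $\omega\to\delta\,dz/z$, where $\delta$ is the sum of the residues of $\omega$ in $E_0$. If $\delta\ne0$, then $R/R(1)\to z^\delta$. The same applies to $\check\omega$. Up to the symmetries $R\leftrightarrow\check R$ and $z\mapsto1/z$, there are three cases.

\smallskip
\noindent\emph{Case 1: the partition splits both $Q$ and $\check Q$.} By (a), both limiting degrees are at least $g\ge3$ in absolute value. This contradicts Lemma~\ref{area_lem}.

\smallskip
\noindent\emph{Case 2: $E_0$ is a proper subset of $Q$.} Let $b=|E_0|\ge2$. By (a), $|\delta|\ge3$. By the argument principle, exactly $b-1$ zeros of $\omega$ tend to $0$, and the others tend to $\infty$. The form $\check\omega$ has the same zeros, and all its poles tend to $\infty$. Hence there are constants $\epsilon\ne0$ with $\check\omega/\epsilon\to z^{b-1}dz$ locally uniformly on $\C$. Since $\check\omega\to0$, we have $\epsilon\to0$. Integrating gives
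\[
\frac1\epsilon\Big(\frac{\check R}{\check R(0)}-1\Big)\longrightarrow\frac{z^b}{b}.
\]
As $\frac13+\frac12<1$, this contradicts Lemma~\ref{area_lem}.

\smallskip
\noindent\emph{Case 3: $E_0=Q$ and $E_\infty=\check Q$.} Change coordinates so that $0\in Q$, $\infty\in\check Q$ and $\max_Q|z|=1$. Then $L=\min_{\check Q}|z|\to\infty$. The points of $Q$ tending to $0$ form a non-empty proper subset, so by (a) the limit of $\omega$ is not identically zero. On the other hand, $\check\omega\to0$. Thus $H\to0$ on all large circles. By (b) and the maximum principle, $H\to0$ locally uniformly on $\C$. By (c), $\alpha,\beta\to\infty$. The same argument in the coordinate $L/z$, applied to $1/H$, shows that $\alpha/L,\beta/L\to0$. Now
\[
S(z)=S(\infty)\prod_{x\in Q}(1-x/z)^{e_x},\qquad \check S(z)=\check S(0)\prod_{x\in\check Q\setminus\{\infty\}}(1-z/x)^{e_x},
\]
with fixed integers $e_x$. So $S(\beta)/S(\alpha)\to1$ and $\check S(\beta)/\check S(\alpha)\to1$. This contradicts (d), and proves the claim.

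\smallskip
It follows that $\omega$, $\check\omega$ and $H$ converge, and that the limit of $H$ has its zeros and poles at the limits of $Q$ and $\check Q$. By (c), $\alpha$ stays away from these points. Scale the target so that $R(\alpha)=\check R(\alpha)=1$. Then $R$ and $\check R$ converge uniformly. If $r=2$, we use $\eta$ to transport the coordinate to the second sphere, where $R$ then becomes $\check R$. If $r=1$, then $\eta$ carries $Q$ to $\check Q$, and hence converges as well.
\end{proof}

\subsection{Common geodesics}
The role of an essential annulus in a $3$-manifold is played by a pair of simple closed geodesics, one on each orbifold, that have lifts with the same endpoints on $\Lambda$. Here and below, a simple closed curve is required to have at least two punctures or cone points on each side.

\begin{lem}\label{common_lem}
Assume the hypotheses of Theorem~\ref{compact_thm}(2). There are an integer $i\ge1$ with $m-2i\ge3$, and elements $\gamma_j\in\Gamma_j$, such that for $j=1,2$:
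\begin{enumerate}
\item $\gamma_j$ represents a simple closed curve on $\Sigma_j$;
\item $(\psi_j(w),\psi_j(\gamma_jw))\in Z$ for all $w\in\overline\D$;
\item $\psi_j$ sends the fixed points of $\gamma_j$ to $\phi(\pm\theta_0)$, where $\theta_0=i/(m-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $r\ge3$, take $i=m_0$. Then both $n_j$ divide $i$, and $m-2i\ge m_0\ge3$.

Otherwise $g=1$ and $r\le2$. If some $n_j$ were $1$, then the other orbifold would have $p=r\le2$, and its Teichm\"uller space would be a point. So $n_1,n_2\ge3$. Choose $0<i<m-1$ with $n_1\mid i$ and $n_2\mid i+1$. Replacing $i$ by $m-1-i$ and exchanging the indices if necessary, we may assume that $2i<m$. Then $m-2i\ge n_1\ge3$.

Fix $j$ and drop it from the notation. Lift $\theta$ to a coordinate in $\R/n\Z$ on the circle on which $\Gamma$ acts. The vertices of $\widetilde\Pi$ are the multiples of $n/m$. (For $j=2$, this coordinate is $-\theta$, which does not affect the statement.) Consider the side of $\widetilde\Pi$ that starts at $i/m$ if $n\mid i$, and the side that ends at $(i+1)/m$ otherwise. Among the elements that carry the adjacent tile onto $\widetilde\Pi$, let $\gamma$ be the one acting on the arc under this side by $\theta\mapsto d\theta-i$. Then (2) holds by analytic continuation.

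The element $\gamma$ fixes $\theta_0\in(i/m,(i+1)/m)$. It sends the side to its mirror image under $\theta\mapsto-\theta$ in the first case, and under $\theta\mapsto1-\theta$ in the second. On the arc under the mirror image, $\gamma^{-1}$ acts by $\theta\mapsto d\theta+i$ or by $\theta\mapsto d\theta+i+1-d$, respectively. So the other fixed point is $-\theta_0$ or $1-\theta_0$. This proves (3).

The boundary of $\cH$ projects to an arc in $\Sigma$ through all the punctures and the cone point of order two, if there is one. Number these points $0,\dots,\lceil p/2\rceil$ along the arc, starting from the vertex $\theta=0$. In the first case, $\gamma$ represents the curve surrounding the part of the arc from $0$ to $k=i/n\ge1$. Here $p-2k=(m-2i)/n$ is positive, and it is at least $3$ if $n=1$. In the second case, $n\ge3$, and $\gamma$ represents the curve surrounding the part from $l=(i+1)/n\ge1$ to $\lceil p/2\rceil$. Here $p-2l=(m-2i-2)/n$ is positive. Counting the cone point of order $n$ as well, we see that each side of the curve contains at least two special points. This proves (1).
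\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact_thm}(2)]
Choose $\tau_k\in\cT$ so that the lengths of $\gamma_1$ and $\gamma_2$ both tend to zero. Suppose that, along a subsequence, $(R_k,\eta_k)$ converges to $(R,\eta)$. Then $Z_k\to Z$ in the Hausdorff metric.

We first show that the spherical diameter of $\Lambda_k$ is bounded below. Otherwise $\Lambda_k$, together with one of its complementary components, shrinks to a point $y$ along a subsequence. By Lemma~\ref{ram_lem}(1), $R$ then has at most one critical value besides $y$. So on each sphere, $y$ has a single preimage under $R$, of local degree $m_0\ge3$. The same is true for $\check R$, and the two preimages coincide by Lemma~\ref{ram_lem}(3). This contradicts Corollary~\ref{limit_cor}.

Hence the hyperbolic metric of $\Omega_{j,k}$ dominates a fixed multiple of the spherical metric. Let $a_j\subset\overline\D$ be the closed axis of $\gamma_j$. The continuum
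\[
\{(\psi_j(w),\psi_j(\gamma_jw)):w\in a_j\}\subset Z_k
\]
therefore lies within distance $o(1)$ of the diagonal. By Corollary~\ref{limit_cor}, its diameter tends to zero. So the diameter of $\psi_1(a_1)\cup\psi_2(a_2)$ tends to zero.

This set contains a Jordan curve that separates the two open arcs into which $\phi(\pm\theta_0)$ divide $\Lambda_k$. Thus one of these arcs shrinks to a point along a subsequence. Both arcs have $\theta$-length greater than $1/d$, so $F_k$ maps each of them onto $\Lambda_k$. The graphs of $F_k$ over the shrinking arc therefore accumulate on a non-degenerate continuum in $Z\cap(\{z\}\times\hC)$, for some $z$. This contradicts Corollary~\ref{limit_cor}.
\end{proof}

\section{Multipliers as functions on Teichm\"uller space}\label{mult_sec}

Let $\cK$ be the field of meromorphic functions on $\cT$ generated by the coordinates of Subsection~\ref{coord_subsec}. Let $\varepsilon$ be the number of $j$ with $n_j\ge3$, and set
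\[
D=\dim\cT=\lceil p_1/2\rceil+\lceil p_2/2\rceil+\varepsilon-4.
\]

\subsection{The transcendence degree of the coordinates}
Fix $\tau\in\cT$. A quadratic differential $\varphi=(c/z^2+O(1/z))\,dz^2$ with at most a double pole at $x$ has a well-defined leading coefficient $c=c(x)$. Let $\cN$ be the space of meromorphic quadratic differentials $\varphi$ on $\fU$ such that
\begin{itemize}
\item $\eta^*\varphi=-\varphi$;
\item all poles lie in $\widetilde V$, and are at most simple except at the points $a_\pm$ over shared vertices, where they are at most double;
\item $c(a_+)=-c(a_-)$ for every shared vertex $a$.
\end{itemize}
For $\varphi\in\cN$, the double poles cancel in the push-forward $R_*\varphi$. So $R_*\varphi$ lies in the space $Q(P)$ of quadratic differentials on $\hC$ with at most simple poles, all in $P$.

\begin{lem}\label{push_lem}
The map $R_*:\cN\to Q(P)$ is injective, and its image has codimension $D$.
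\end{lem}

\begin{proof}
Suppose that $R_*\varphi=0$, and let $\chi=(R|_\fD)_*\varphi$, a quadratic differential on $\cD$. Splitting $R_*\varphi$ into the contributions of $\fD$ and $\eta(\fD)$, we get $\chi=F_*\chi$ on $\cD$.

Use an affine chart in which the shared vertices are finite. Let $B$ be a union of disks about the shared vertices, with radii $\epsilon_a$ of order $\epsilon$ satisfying $\epsilon_{F(a)}=|F_\pm'(a)|\,\epsilon_a$. Such radii exist by Lemma~\ref{ram_lem}(2), because the germs at $F(a)$ are the inverses of those at $a$. The set $B\cap F^{-1}(\cD\setminus B)$ lies in annuli of modulus $O(\epsilon)$ about the shared vertices, where $|\chi|=O(|z-a|^{-2})$. Also, $|\chi|$ is integrable on $\cD\setminus B$. Therefore
\[
\int_{\cD\setminus B}|\chi|\ \le\ \int_{F^{-1}(\cD\setminus B)}|\chi|\ \le\ \int_{F^{-1}(\cD)\setminus B}|\chi|+O(\epsilon).
\]
Letting $\epsilon\to0$, we find that $\chi$ vanishes on $\cD\setminus F^{-1}(\cD)$. This set has interior points in every component of $\cD$. Hence $\varphi=0$.

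We now compute $\dim\cN$. First consider the differentials with only simple poles. Each pair of spheres exchanged by $\eta$ contributes $N-3$ dimensions. If $r$ is even, all spheres are paired. If $r$ is odd, exactly one sphere is preserved. On it, $\eta$ reverses each of the two arcs of $\partial\fD$ lying over the two polygons, and so has one fixed point on each. The number $e$ of fixed points in $\widetilde V$ equals the number of even $p_j$. Invariant differentials descend to a sphere with $(N-e)/2+2$ marked points. So the anti-invariant ones form a space of dimension
\[
(N-3)-\big((N-e)/2-1\big)=(N+e)/2-2.
\]
The leading coefficients add one dimension for each of the $\lfloor r/2\rfloor+1$ cycles of shared vertices; they can be prescribed freely because $N\ge3$. For both parities of $r$, the total is
\[
\dim\cN=\lfloor p_1/2\rfloor+\lfloor p_2/2\rfloor-r+1.
\]
Since $\dim Q(P)=|P|-3=p_1+p_2-r+\varepsilon-3$, the codimension is $D$.
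\end{proof}

\begin{prop}\label{trdeg_prop}
The transcendence degree of $\cK$ over $\C$ is at most $D$.
\end{prop}

\begin{proof}
The transcendence degree is the dimension of the Zariski closure $\mathscr W$ of the image of $\cT$ under the coordinates. Some $\tau\in\cT$ is sent to a smooth point of $\mathscr W$. Take a holomorphic arc in $\mathscr W$ through this point. It defines a family $(R_t,\eta_t)$ with $(R_0,\eta_0)=(R,\eta)$, and marked sets $P_t$ and $\widetilde V_t$. The following conditions are algebraic, so they persist along the arc: $R_t$ has the ramification of Lemma~\ref{ram_lem}(1); $\eta_t$ is an involution permuting $\widetilde V_t$ in the same way as $\eta$; and $F_{t,+}'=F_{t,-}'$ at each shared vertex.

Choose a smooth family of diffeomorphisms $h_t$ of $\hC$, holomorphic near $P$, with $h_0=\mathrm{id}$ and $h_t(P)=P_t$. It lifts to diffeomorphisms $\tilde h_t$ of $\fU$ with $\tilde h_0=\mathrm{id}$ and $R_t\circ\tilde h_t=h_t\circ R$. Let $v$ and $w$ be their velocities at $t=0$, and put $\mu=\bar\partial v$. Then $\bar\partial w=R^*\mu$.

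The maps
\[
\kappa_t=\eta\circ\tilde h_t^{-1}\circ\eta_t\circ\tilde h_t
\]
fix $\widetilde V$ pointwise and are holomorphic near it. At a shared vertex $a$, we have
\[
h_t^{-1}\circ F_{t,\pm}\circ h_t=R\circ\eta\circ\kappa_t\circ(R|_{\text{near }a_\pm})^{-1},
\]
so $\kappa_t'(a_+)=\kappa_t'(a_-)$. Thus the velocity $u$ of $\kappa_t$ at $t=0$ vanishes on $\widetilde V$, and satisfies
\[
u'(a_+)=u'(a_-),\qquad \bar\partial u=R^*\mu-\eta^*R^*\mu.
\]
For $\varphi\in\cN$, Stokes' theorem now gives
\[
2\int_{\hC}(R_*\varphi)\,\mu=\int_\fU\varphi\,\bar\partial u=\mathrm{const}\cdot\sum_a\big(c(a_+)u'(a_+)+c(a_-)u'(a_-)\big)=0.
\]

Recall that $Q(P)$ is the cotangent space to the moduli space of configurations $P$, the pairing with the velocity of $P_t$ being integration against $\mu$. By Lemma~\ref{push_lem}, the velocity of $P_t$ lies in a fixed subspace of dimension $D$. If this velocity is zero, we may take $v=0$. Then $w$ is holomorphic and vanishes at the three normalized points of each sphere, so $w=0$ and the arc has zero velocity. Hence $\dim\mathscr W\le D$.
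\end{proof}

\subsection{Multipliers of closed geodesics}
Every cycle of $F$ in $\Lambda\setminus V$ lifts to a cycle of $\fC(\tau)$ in $\fD$ with the same multiplier. By Lemma~\ref{ram_lem}(3) and the Schwarz lemma, these cycles are repelling. They are the repelling cycles referred to in Theorem~\ref{double_thm}.

Fix an orientation for each simple closed curve on $\Sigma_j$. Represent the curve by an element $\gamma\in\Gamma_j$ whose axis meets $\Int\widetilde\Pi_j$, and let $w_\gamma$ be the repelling fixed point of $\gamma$. If the axis crosses $\nu$ tiles in one period, then
\[
F^\nu\circ\psi_j=\psi_j\circ\gamma\quad\text{near }w_\gamma.
\]
So $y=\psi_j(w_\gamma)$ is periodic, and it determines the curve. If $y\notin V$, we set $\rho_\gamma=(F^\nu)'(y)$. For the finitely many \emph{exceptional} curves with $y\in V$, we set $\rho_\gamma=1$. By \eqref{qc_eqn}, each $\rho_\gamma$ is a holomorphic function on $\cT$. We write $\ell_\gamma$ for the hyperbolic length of the curve.

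The first part of the next lemma is the Bers inequality \cite{Ber70} in our setting.

\begin{lem}\label{mult_lem}\leavevmode
\begin{enumerate}
\item On all of $\cT$, we have $0\le\log|\rho_\gamma|\le2\ell_\gamma$.
\item For fixed $\tau\in\cT$ and $C>0$, only finitely many curves satisfy $|\rho_\gamma(\tau)|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
We may ignore the exceptional curves. Use a chart with $\infty\in V$.

(1) Let $w$ lie on the axis of $\gamma$, and put $z_k=\psi_j(\gamma^{-k}w)$. Then $z_k\to y$, and $F^\nu(z_{k+1})=z_k$ for large $k$. So $|z_k-y|/|z_{k+1}-y|\to|\rho_\gamma|$. Since $d_{\Omega_j}(z_k,z_{k+1})\le\ell_\gamma$, the upper bound follows from \eqref{koebe_eqn}.

(2) The map $\theta\mapsto d\theta$ is expanding and $V$ is invariant. So every cycle in $\Lambda\setminus V$ contains a point $y$ of a fixed compact subset of $\Lambda\setminus V\subset\cD$. The branch $G$ of $F^{-\nu}$ fixing $y$ is univalent on the component of $\cD$ containing $y$. It sends an arc of $\Lambda$ around $y$, of fixed $\theta$-length, to an arc of $\theta$-length $O(d^{-\nu})$. The diameter of the latter tends to zero uniformly as $\nu\to\infty$. By Koebe's theorem, so does $|G'(y)|$. Finally, there are only finitely many cycles of each period.
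\end{proof}

\begin{prop}\label{rank_prop}
There are $D$ simple closed curves on $\Sigma_1\sqcup\Sigma_2$ whose multipliers are algebraically independent functions on $\cT$.
\end{prop}

\begin{proof}
It suffices to find $D$ multipliers whose differentials are independent at some point. If there are none, then near a point of maximal rank the common level sets of all the $\rho_\gamma$ have positive dimension. So some common level set has an irreducible component $\mathcal S$ of positive dimension. It is a closed analytic subset of $\cT$.

For an exceptional curve $\gamma$ on $\Sigma_j$, let $L_\gamma$ be its complex length in a fixed classical Bers slice for $\Sigma_j$. This is a holomorphic function with $\operatorname{Re}L_\gamma>0$ and $|L_\gamma|\le2\ell_\gamma$ \cite{Ber70}. Let $\Phi$ be the product of the functions $L_\gamma/(1+L_\gamma)$ over the exceptional curves. Then $0<|\Phi|\le1$ on $\cT$.

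We claim that $\mathcal S_\epsilon=\mathcal S\cap\{|\Phi|\ge\epsilon\}$ is compact for each $\epsilon>0$. On $\mathcal S_\epsilon$, the exceptional curves have length at least $\epsilon/2$. Every other curve has length at least the positive constant $\frac12\log|\rho_\gamma|$. By Lemma~\ref{mult_lem}(2), these constants tend to infinity. So the systoles of both orbifolds are bounded below on $\mathcal S_\epsilon$. By Mumford's compactness theorem, each orbifold then has a filling system of simple closed curves of uniformly bounded length. These curves belong to a fixed finite set. Since the length of a filling system is a proper function on Teichm\"uller space, the claim follows.

Thus $|\Phi|$ attains its maximum on $\mathcal S$, and is therefore constant on $\mathcal S$. By the claim, $\mathcal S$ is compact. This is impossible, because $\cT$ is biholomorphic to a bounded domain.
\end{proof}

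\subsection{Quotients of bounded functions}
Let $P_\infty=P\cup\phi(\mathbb Q/\Z)$. The positions of the points of $P_\infty$ and $R^{-1}(P_\infty)$, and the multipliers of all cycles in $\Lambda\setminus V$, are algebraic over $\cK$. Indeed, the lift $(x_k)_{k\in\Z/\nu}$ of such a cycle solves the system
\[
R(x_{k+1})=\check R(x_k),\qquad k\in\Z/\nu.
\]
The Jacobian of this system is nonzero, since the $x_k$ are not critical and the multiplier is not $1$. So the $x_k$, and with them the multiplier, are algebraic over $\cK$. The remaining points are obtained from these and from $P$ by repeatedly taking images and preimages under $R$ and $\eta$.

\begin{theorem}\label{quotient_thm}
Every holomorphic function on $\cT$ that is algebraic over $\cK$ is a quotient of two bounded holomorphic functions. This applies in particular to the coordinates of $\fC(\tau)$.
\end{theorem}

\begin{proof}
Let $f$ be such a function, and let $\rho_1,\dots,\rho_D$ be as in Proposition~\ref{rank_prop}. By Proposition~\ref{trdeg_prop}, the field $\cK(\rho_1,\dots,\rho_D,f)$ has transcendence degree at most $D$. So it is algebraic over $\C(\rho_1,\dots,\rho_D)$. Hence
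\[
b_kf^k+\dots+b_1f+b_0=0,
\]
where the $b_i$ are polynomials in $1/\rho_1,\dots,1/\rho_D$ and $b_k\not\equiv0$. The $b_i$ are bounded, because $|\rho_i|\ge1$. The function $b_kf$ is a root of a monic polynomial with bounded coefficients, so it is bounded too.
\end{proof}

\section{Double limits}\label{double_sec}

We now prove Theorem~\ref{double_thm}. ``Almost every'' refers to the Lebesgue measure class on the product of the unit spheres of quadratic differentials on $X_0$ and $Y_0$. For $q=(q_1,q_2)$, let $\tau_q:\D^2\to\cT$ be the holomorphic map given by the Beltrami differentials
\[
\big(\zeta_1\,\overline{q_1}/|q_1|,\ \zeta_2\,\overline{q_2}/|q_2|\big).
\]
If $|\xi_1|=|\xi_2|=1$, then $\tau_q(\xi_1\tanh s,\xi_2\tanh t)$ is the point at times $(s,t)$ on the rays of $(\overline{\xi_1}q_1,\overline{\xi_2}q_2)$.

\subsection{Convergence}
We use Fatou's theorem in the following form (see \cite[Chapter~XVII, \S4]{Zyg59} and \cite[\S3.3]{Rud69}). If $b\not\equiv0$ is bounded and holomorphic on $\D^2$, then for almost every $(\xi_1,\xi_2)$ in the torus, $b(r_1\xi_1,r_2\xi_2)$ has a nonzero limit as $r_1,r_2\to1$ independently.

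\begin{lem}\label{radial_lem}
Let $f\not\equiv0$ be holomorphic on $\cT$ and algebraic over $\cK$. For almost every $q$, the function $f(X_s,Y_t)$ has a finite nonzero limit as $s,t\to\infty$.
\end{lem}

\begin{proof}
By Theorem~\ref{quotient_thm}, we may assume that $f$ is bounded. The differentials with simple zeros, and with poles at all the marked points, form a connected open subset of full measure in each unit sphere. For $q_1,q_2$ in these subsets, the map $(s,t,q)\mapsto(X_s,Y_t)$ is real-analytic, as one sees in period coordinates. Its image is open by Teichm\"uller's theorem. So $f(X_s,Y_t)$ is a nonzero real-analytic function of $(s,t,q)$, and its zero set has measure zero. Thus $f\circ\tau_q\not\equiv0$ for almost every $q$. Now apply Fatou's theorem to $f\circ\tau_q$, and Fubini's theorem to the action of the torus on the pairs $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{double_thm}(1) and (2)]
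Apply Lemma~\ref{radial_lem} to the following countable family of nowhere vanishing functions:
\begin{itemize}
\item the differences of two distinct finite points of $P_\infty$;
\item the differences of two distinct finite points of $R^{-1}(P_\infty)$ on the same sphere;
\item the functions $\rho-\zeta$, where $\rho$ is the multiplier of a cycle in $\Lambda\setminus V$ and $\zeta$ is a root of unity.
\end{itemize}
Since $0$ is a marked point on every sphere, the family includes the positions of the points themselves. So for almost every $q$, all points of $P_\infty$ and $R^{-1}(P_\infty)$ converge, and their limits are distinct. By Subsection~\ref{coord_subsec}, $\fC(X_s,Y_t)$ converges to a correspondence $\fC_\infty$.

The repelling cycles converge to distinct cycles of $\fC_\infty$. These avoid the critical points of $R$ and $\check R$, which lie over $P$. So their multipliers are the limits of the corresponding multipliers, and are not roots of unity.

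Finally, suppose that $\tau_k$ stays at bounded distance from $(X_{s_k},Y_{t_k})$. Then the normalized maps $h$ and $\tilde h$ in \eqref{qc_eqn} can be chosen uniformly quasiconformal. So the points of $P$ and $R^{-1}(P)$ for $\tau_k$ stay apart, and $\fC(\tau_k)$ has a convergent subsequence.
\end{proof}

\subsection{The two degenerate ends}

\begin{proof}[Proof of Theorem~\ref{double_thm}(3)]
We treat $j=1$; the other case is the same. Consider the disk $\tau(\zeta)=\tau_q(\zeta,\zeta)$, and let $X(\zeta)$ be its first component. By Fubini's theorem, we may assume that (1) and (2) hold for $\overline\xi q$, for almost every $\xi$ on the unit circle. It suffices to prove (3) for almost every such $\xi$. By \cite{KMS86}, the vertical lamination $\lambda_1$ of $\overline\xi q_1$ is uniquely ergodic for almost every $\xi$. For all but countably many $\xi$, there are no vertical saddle connections, so $\lambda_1$ is also minimal and filling.

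There is a constant $B$ such that every point of $\Teich(\Sigma_1)$ has a simple closed curve of extremal length at most $B$ (by the bound on systoles and \cite{Mas85}). The hyperbolic length of such a curve is at most $\pi B$. For a short dyadic arc $I$ of the unit circle, with midpoint $\xi_I$, put $\zeta_I=(1-|I|)\xi_I$. Choose such a curve $\gamma_I$ on $X(\zeta_I)$. By Lemma~\ref{mult_lem}(1), the function
\[
u_I(\zeta)=\log\big|\rho_{\gamma_I}(\tau(\zeta))\big|
\]
is non-negative and harmonic, and $u_I(\zeta_I)\le2\pi B$. The Poisson kernel at $\zeta_I$ is at least a constant times $1/|I|$ on $I$. By Fatou's lemma, the radial limit $u_I^*$ has average at most $C$ over $I$, where $C$ depends only on $B$. So $u_I^*\le2C$ on a subset $G_I\subset I$ of measure at least $|I|/2$.

For each $k$, the set of points that lie in no $G_I$ of generation at least $k$ has density at most $1/2$ in every dyadic arc of generation at least $k$. By the Lebesgue density theorem, this set has measure zero. Thus almost every $\xi$ lies in $G_I$ for infinitely many $I$. For these $I$, the multiplier of $\gamma_I$ in the limit correspondence has modulus at most $e^{2C}$.

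It remains to show that these curves converge to $\lambda_1$. For $\xi\in I$, the points $\zeta_I$ and $|\zeta_I|\xi$ are at bounded hyperbolic distance. So $\gamma_I$ has bounded extremal length at time $t$ on the ray of $\overline\xi q_1$, where $\tanh t=|\zeta_I|$. Its length in the unit area flat metric at that time is then bounded. Since the horizontal direction has been stretched by $e^t$, we get
\[
i(\gamma_I,\lambda_1)=O(e^{-t})\longrightarrow0.
\]
So every projective limit of the $\gamma_I$ has zero intersection number with $\lambda_1$. As $\lambda_1$ is minimal, filling and uniquely ergodic, every such limit equals $\lambda_1$.
\end{proof}

\noindent The results above leave three natural problems.

\subsection*{Binding laminations}
The only cause of divergence that we have exhibited is a pair of closed geodesics with common endpoints. This suggests that the exceptional set in Theorem~\ref{double_thm} is small in a topological sense too.

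\begin{question}
Suppose that $X_k$ and $Y_k$ converge in Thurston's compactification to minimal filling laminations. Does $\fC(X_k,Y_k)$ always have a convergent subsequence?
\end{question}

\subsection*{The remaining pairs}
When $g=2$, Lemma~\ref{area_lem} can hold with equality in Cases 1 and 2 of the proof of Theorem~\ref{compact_thm}(1).

\begin{question}
Is $\cQ$ bounded when $g=2$ and $r\le2$?
\end{question}

\subsection*{Sphere-filling curves}
The proof of Theorem~\ref{double_thm} shows that the maps $\phi$ converge on $\mathbb Q/\Z$ to an injective map.

\begin{question}
Does this map extend to a continuous surjection $\R/\Z\to\hC$ whose fibers are generated by the leaves of $\lambda_1$ and $\lambda_2$?
\end{question}

\end{document}
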